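\documentclass[a4paper]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\DS}{DS}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hoch}{HH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\zhu}{Zhu}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\LR}{\mathbb{L}R}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
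\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\la}{\lambda}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\vir}{\mathrm{Vir}}
\newcommand{\Hn}{H^{\mathrm{nod}}}
\newcommand{\Hch}{H^{\mathrm{ch}}}
\newcommand{\Prk}{\mathrm{Pr}^k}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nolabel}[thm]{ }
\numberwithin{equation}{section}
\setenumerate[1]{label={\alph*)}}

\title{The Nodal Limit of Chiral Homology and the Derived Zhu Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the nodal curve limit of the chiral homology of elliptic curves, in every degree and for every vertex algebra. It is the Hochschild homology of an explicit differential graded algebra whose zeroth homology is the Zhu algebra. In degree $1$ this removes the hypothesis of classical freeness from a theorem of van Ekeren and Heluani, at the cost of a correction term for which we give a formula of Hopf type. The correction vanishes for all Virasoro minimal models, and for all admissible affine vertex algebras and their evenly graded Drinfeld-Sokolov reductions. It does not vanish for the triplet algebras.
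\end{abstract}

\maketitle

\section{Introduction}

\begin{nolabel}
A quasiconformal vertex algebra $V$ determines a chiral algebra $\CA_V$ on the elliptic curve $X_q=\C^\times/q^{\Z}$, and hence chiral homology groups $\Hch_n(X_q,\CA_V)$ \cite{BD}. The group of degree $0$ is dual to the space of conformal blocks. As $q\to0$ it degenerates to the zeroth Hochschild homology of the associative algebra $\zhu(V)$, a fact which underlies Zhu's theorem on modular invariance \cite{Zhu}.

Van Ekeren and Heluani \cite{vEH1} carried this picture to degree $1$. One calls $V$ \emph{classically free} if its associated graded for Li's filtration is the algebra $JR_V$ of functions on the arc space of $X_V=\Spec R_V$, where $R_V$ is the $C_2$-algebra. Their main theorem states that
\begin{equation}\label{eq:naive}
\lim_{q\to0}\Hch_n(X_q,\CA_V)\cong\Hoch_n(\zhu(V))
\end{equation}
holds for $n=1$ if $V$ is finitely strongly generated and classically free. The limit means the homology of the chiral chain complex specialised to $q=0$, and we abbreviate it to $\Hn_n(V)$ (see \ref{no:limit}). The hypothesis is restrictive, since it already excludes the Ising model. Its removal, and the extension to $n\geq2$, are both raised as problems in \cite{vEH1}.

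We attach to $V$ a differential graded (dg) associative algebra $\CZ(V)$, and write $Z_n(V)$ for its homology groups. Our main result is the following.
\end{nolabel}

\begin{thm}\label{thm:A}
For every vertex algebra $V$ one has $Z_0(V)=\zhu(V)$ and
\[
\Hn_n(V)\cong\Hoch_n(\CZ(V))\qquad\text{for all }n\geq0.
\]
In particular there are natural maps $\gamma_n:\Hn_n(V)\to\Hoch_n(\zhu(V))$, and an exact sequence
\[
\Hn_2(V)\xrightarrow{\gamma_2}\Hoch_2(\zhu(V))\to\frac{Z_1(V)}{[\zhu(V),Z_1(V)]}\to\Hn_1(V)\xrightarrow{\gamma_1}\Hoch_1(\zhu(V))\to0.
\]
\end{thm}

Classical freeness implies $Z_1(V)=0$, so the theorem of \cite{vEH1} is a special case. The group $Z_1(V)$ can be computed without knowing the singular support of $V$. If $V=F/N$ with $Z_1(F)=0$, then by Theorem \ref{thm:hopf}
\begin{equation}\label{eq:hopf.intro}
Z_1(V)\cong\frac{N\cap F_{(g)}F}{F_{(g)}N+TN},
\end{equation}
where $F_{(g)}F$ is the kernel of $F\to\zhu(F)$ and $T$ is the translation operator. We obtain \eqref{eq:naive}, with the ordinary Zhu algebra, in the following new cases.

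\begin{thm}\label{thm:B}\
\begin{enumerate}
\item Let $V$ be quasiconformal, finitely strongly generated and classically free. If $X_V$ is smooth, or more generally is a local complete intersection variety with rational singularities, then $\gamma_n$ is an isomorphism for all $n$.
\item Let $V$ be a Virasoro minimal model, or a simple affine vertex algebra $V_k(\g)$ of any type at any admissible level, or the Drinfeld-Sokolov reduction of such a $V_k(\g)$ for a nilpotent element with a good even grading. Then $Z_1(V)=0$. Hence $\gamma_1$ is an isomorphism and $\gamma_2$ is surjective.
\end{enumerate}
\end{thm}

Part a) covers the Heisenberg, universal Virasoro, universal affine and universal $W$-algebras. Part b) covers all non-negative integral levels and the minimal series principal $W$-algebras, as well as many vertex algebras that are neither rational nor $C_2$-cofinite. On the other hand the dg algebra cannot be dispensed with.

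\begin{thm}\label{thm:C}\
\begin{enumerate}
\item The isomorphism \eqref{eq:naive} fails in degree $1$ for the triplet algebras $\mathcal W(p)$, $p\geq2$, which are simple and $C_2$-cofinite. Its right-hand side has dimension $p-1$, and its left-hand side has dimension at least $4(p-1)$.
\item It fails in degree $2$ for the classically free vertex algebra $J(\C[y]/(y^2))$.
\end{enumerate}
\end{thm}

\begin{nolabel}
Let us indicate why Theorem \ref{thm:A} holds. At $q=0$ an elliptic function of several points becomes a rational function of points of $\C^\times$. It has a limit when any group of points is sent to $\infty$, and the same limit when that group is sent to $0$. If we ask only that the limits exist, then taking them is a coassociative operation, and chiral chains with such coefficients form a dg coalgebra. We define $\CZ(V)$ as its cobar construction. The requirement that the two limits agree turns linear words into cyclic words, and this produces the Hochschild complex.

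The other ingredients are as follows.
\begin{enumerate}
\item A calculation with theta series finds all limits of elliptic functions at once (Section \ref{sec:limit}). No knowledge of the cohomology of configuration spaces is needed.
\item For commutative $V$ the algebra $\CZ(V)$ is the derived $C_2$-algebra (Section \ref{sec:comm}). We use this to treat the vacuum vector in Theorem \ref{thm:A}, and to prove Theorem \ref{thm:B} a).
\item At admissible level, Zhelobenko operators for the affine Weyl group move any class in \eqref{eq:hopf.intro} to a finite dimensional bimodule, where Whitehead's lemmas apply (Section \ref{sec:adm}).
\item Derivations of $V$ deform $\CZ(V)$, and the resulting connecting maps detect classes in $Z_1(V)$ (Section \ref{sec:examples}).
\end{enumerate}
\end{nolabel}

\begin{nolabel}
Two matters are left open. We do not decide whether $Z_n(V)$ vanishes for $n\geq2$ for the algebras of Theorem \ref{thm:B} b). Also, our results concern the limit $q\to0$, as in \cite{vEH1}, and we do not transport them to smooth curves.
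\end{nolabel}

\begin{rem}
The sequels \cite{vEH2,vEH3} establish finiteness and vanishing results for $\Hch_1$ of smooth elliptic curves. The comparison with the Zhu algebra used in \cite{vEH2} still assumes classical freeness.

The work closest to Theorem \ref{thm:A} is that of Nafcha \cite{N1,N2}, to whom the idea of a derived Zhu algebra governing a node is due. He extends chiral homology to stable curves by integrating over semistable modifications. He constructs a derived associative algebra from the Losev-Manin spaces, proves gluing formulas over it (with Hochschild homology for a non-separating node), and identifies its zeroth homology with $\zhu(V)$. He leaves open whether its higher homology vanishes. Our $\CZ(V)$ is built from functions on open subsets of the same spaces. We expect it to be a model of his algebra, but we neither prove nor use this. Theorem \ref{thm:A} concerns instead the $q\to0$ limit of \cite{vEH1}, and Theorems \ref{thm:B} and \ref{thm:C} rest on computations of higher homology.
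\end{rem}

\section{Vertex Algebras}

\begin{nolabel}\label{no:zhu}
We work over $\C$. For a Laurent series $\phi$ put $a_{(\phi)}b=\res_x\phi(x)Y(a,x)b$. Skew-symmetry reads
\begin{equation}\label{eq:skew}
b_{(\phi)}a=-\res_x\phi(-x)e^{-xT}Y(a,x)b.
\end{equation}
Throughout, $u=e^x$ and
\[
f(x)=\frac{u}{u-1},\qquad g=-f'=f^2-f.
\]
Following \cite{Huang,vEH1} we present the Zhu algebra as $\zhu(V)=V/V_{(g)}V$ with product $a_{(f)}b$. Similarly the Frenkel-Zhu bimodule \cite{FZ} of a module $M$ is $\zhu(M)=M/V_{(g)}M$, with $a\cdot m=a_{(f)}m$ and $m\cdot a=a_{(f-1)}m$. In the quasiconformal case the change of coordinate $x\mapsto e^x-1$ identifies these with the original definitions. Our $x$ is $2\pi i$ times the coordinate of \cite{vEH1}, a rescaling which is absorbed by $(2\pi i)^{L_0}$.
\end{nolabel}

\begin{nolabel}\label{no:P}
All dg objects are homologically graded and vanish in negative degrees. The symbol $s$ raises degree by $1$, and the Koszul sign rule is in force. A non-unital dg vertex algebra $W$ is the augmentation ideal of an augmented one, $W_+=\C\vac_+\oplus W$. We call $W$ \emph{$T$-free} if each $W_n$ is a free $\C[T]$-module.

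Commutative vertex algebras are commutative algebras with a derivation $T$. A dg one is \emph{semi-free} if, apart from its differential, it has the form $\Sym(\C[T]\otimes E)$, or $\Sym^{>0}(\C[T]\otimes E)$ in the non-unital case. The latter is $T$-free. Semi-free resolutions exist by the usual process of killing cycles.

As in \cite[4.2.12]{BD}, fix a non-unital semi-free resolution $P\to\C$. For any vertex algebra $V$ the algebra $V\otimes P$ is $T$-free, because the tensor product of any $\C[T]$-module with a free one is free. The map $V\otimes P\to V$ is a quasi-isomorphism. We fix a lift $p_0\in P_0$ of $1$ and put $e=\vac\otimes p_0$.
\end{nolabel}

\section{Trigonometric Functions}

\begin{nolabel}
Let $I$ be a non-empty finite set, with variables $x_i$, $u_i=e^{x_i}$ and derivatives $\partial_i=\partial/\partial x_i$. Let $\CL_I$ be the unital algebra generated by the functions $f(x_i-x_j)$. It is stable under the $\partial_i$, and the substitution $x_i=x_j+t$ maps it to $\CL_{I\setminus i}((t))$.

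For an ordered partition $I=S\sqcup S'$ into non-empty blocks put
\begin{equation}\label{eq:delta}
\delta_{S,S'}\phi=\lim_{r\to+\infty}\phi(x_S+r,x_{S'}).
\end{equation}
This is a homomorphism $\CL_I\to\CL_S\otimes\CL_{S'}$. For $i\in S$ and $j\in S'$ it sends $f(x_i-x_j)$ to $1$ and $f(x_j-x_i)$ to $0$. One checks on generators that $\delta$ is coassociative, that it commutes with the $\partial_i$, and that it commutes with expansion at $x_i=x_j$ when $i$ and $j$ lie in one block. Its iterates are denoted $\delta_{S_1,\dots,S_k}$. It follows that the subspaces
\[
\CL^0_I=\{\phi\mid\delta_{S,S'}\phi=0\text{ for all }S\},\qquad
\CN_I=\{\phi\mid\delta_{S,S'}\phi=\delta_{S',S}\phi\text{ for all }S\}
\]
are also stable under derivatives and under taking Laurent coefficients.

For $|I|=2$ we have $\CL_I=\C[f]$ and $\CN_I=\C\oplus\CL^0_I$. In this case $\CL^0_I=g\,\C[f]$ consists of the functions vanishing at $u=0,\infty$, and has the basis $g,g',g'',\dots$
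\end{nolabel}

\begin{lem}\label{lem:pf}\
\begin{enumerate}
\item Let $k\notin I$, and let $\CP_{ik}$ be the quotient of $\CL_{I\cup k}$ by the functions regular along $x_k=x_i$. Expansion in $t=x_k-x_i$ gives $\CP_{ik}\cong t^{-1}\CL_I[t^{-1}]$, and the following sequence is exact:
\begin{equation}\label{eq:pf}
0\to\CL_I\to\CL_{I\cup k}\to\bigoplus_{i\in I}\CP_{ik}\to0.
\end{equation}
\item Let $\phi$ be a regular function on the complement of the diagonals in $(\C^\times)^I$, homogeneous of degree $0$. Then $\phi\in\CL_I$ if and only if all the limits \eqref{eq:delta} exist.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\CL'_I\supset\CL_I$ be the space of functions as in b) for which the limits exist. The two spaces agree for $|I|=1$. Assume that $\CL'_I=\CL_I$, and let $\phi\in\CL'_{I\cup k}$. The Laurent coefficients of $\phi$ at $x_k=x_i$ lie in $\CL'_I$, as one sees from Cauchy's formula by placing $k$ in the block of $i$. Combinations of the derivatives of order $\geq0$ of the $f(x_k-x_i)$, with coefficients in $\CL_I$, realise arbitrary polar parts with coefficients in $\CL_I$. After subtracting one of them, $\phi$ is regular in $u_k$ on all of $\mathbb P^1$. It is then independent of $u_k$, and lies in $\CL'_I=\CL_I$. This proves a), and b) by induction.
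\end{proof}

\begin{lem}\label{lem:res}
The following complexes are exact:
\begin{gather}
0\to\CL^0_I\to\CL_I\to\bigoplus\CL_{S_1}\otimes\CL_{S_2}\to\bigoplus\CL_{S_1}\otimes\CL_{S_2}\otimes\CL_{S_3}\to\cdots,\label{eq:lin}\\
0\to\CN_I\to\CL_I\to\bigoplus_{0\in S_1}\CL_{S_1}\otimes\CL_{S_2}\to\bigoplus_{0\in S_1}\CL_{S_1}\otimes\CL_{S_2}\otimes\CL_{S_3}\to\cdots.\label{eq:cyc}
\end{gather}
The sums run over ordered partitions of $I$, and the differentials are the alternating sums of $\delta$ applied to the blocks. In \eqref{eq:cyc} an element $0\in I$ is fixed. When splitting $S_1$ leaves $0$ in the second piece, the first piece is moved to the end, and this is counted as the last term of the alternating sum.
\end{lem}

\begin{proof}
Choose linear projections $\CL_S\to\CL^0_S$ for all $S\subset I$. Composing them with the iterates of $\delta$ gives maps
\[
\Psi:\CL_I\to\bigoplus_{k\geq1}\ \bigoplus_{(S_1,\dots,S_k)}\CL^0_{S_1}\otimes\dots\otimes\CL^0_{S_k}
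\]
which carry $\delta$ to deconcatenation of words. We claim that $\Psi$ is bijective.

If $\phi\neq0$, choose a partition with $\delta_{S_1,\dots,S_k}\phi\neq0$ and $k$ maximal. This element lies in $\bigotimes_j\CL^0_{S_j}$, so $\Psi\phi\neq0$. Conversely, given $\phi_j\in\CL^0_{S_j}$, pick $i_j\in S_j$ and put
\[
\phi=\phi_1\cdots\phi_k\prod_{j<k}f(x_{i_j}-x_{i_{j+1}}).
\]
Then $\delta_{S_1,\dots,S_k}\phi=\bigotimes_j\phi_j$. Any other ordered partition with at least $k$ blocks either splits some $S_j$, or places some $S_{j+1}$ before $S_j$. In both cases it kills $\phi$. So $\Psi$ is surjective, by induction on $k$.

The complex \eqref{eq:lin}, without the term $\CL_I^0$, is now a direct sum over words. The summand of a word with $k$ letters is indexed by the subsets of its $k-1$ gaps, and the differential adds one gap to the subset. It is acyclic unless $k=1$, which proves exactness of \eqref{eq:lin}. Likewise \eqref{eq:cyc}, without $\CN_I$, is a sum over cyclic words, and each summand is indexed by the non-empty subsets of the $k$ gaps. This is the cochain complex of a simplex. Thus there is cohomology only at the term $\CL_I$, where it is $\CN_I$ by definition.
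\end{proof}

\section{Chiral Chains and the $q=0$ Limit}\label{sec:limit}

\begin{nolabel}
For $0<|q|<1$ let $\Gamma_I(q)$ be the space of regular functions on the complement of the diagonals in $X_q^I$ which are invariant under simultaneous translation. Put
\[
\vartheta(x)=2\sinh(x/2)\prod_{r\geq1}(1-q^re^x)(1-q^re^{-x}),\qquad\Theta=\prod_{i<j}\vartheta(x_i-x_j)^2.
\]
By a \emph{family} of order $m\geq1$ we mean a function $G/\Theta^m$, with $G$ holomorphic on $(\C^\times)^I\times\{|q|<1\}$, which lies in $\Gamma_I(q)$ for every $q\neq0$. Derivatives and Laurent coefficients of families are families.
\end{nolabel}

\begin{prop}\label{prop:theta}
The families of order $m$ form a free module over the holomorphic functions of $q$. It has a basis whose values at $q\neq0$, resp.\ at $q=0$, form a basis of the functions in $\Gamma_I(q)$, resp.\ in $\CN_I$, with poles of order at most $2m$.
\end{prop}

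\begin{proof}
Let $n=|I|$. For $\nu\in\Z^I$ put $Q(\nu)=\sum_{i<j}(\nu_i-\nu_j)^2$ and $\ell(\nu)_i=\sum_j(\nu_i-\nu_j)$. Then $\Theta(q^\nu u)=q^{-Q(\nu)}u^{-2\ell(\nu)}\Theta(u)$. Write $G=\sum c_\la u^\la$, summed over $\la\in\Z^I$ with $\sum\la_i=0$. Ellipticity of $G/\Theta^m$ means that
\begin{equation}\label{eq:exp}
c_{\la+2m\ell(\nu)}=q^{a(\la,\nu)}c_\la,\qquad a(\la,\nu)=(\la,\nu)+mQ(\nu)=\frac{|\la+2m\ell(\nu)|^2-|\la|^2}{4mn}.
\end{equation}
So the families, and also the solutions for fixed $q\neq0$, have a basis of theta series indexed by the finitely many cosets $\kappa$ of $2m\ell(\Z^I)$, namely
\[
G_\kappa=\sum_{\la\in\kappa}q^{(|\la|^2-|\la_\kappa|^2)/4mn}u^\la,
\]
where $\la_\kappa$ is a shortest vector of $\kappa$. At $q=0$ this is the sum of $u^\la$ over the shortest vectors of $\kappa$. These sums are linearly independent.

We determine the shortest vectors. (This is the classical description of the permutohedron as a Voronoi cell.) For a non-empty proper subset $S$ with complement $S'$ and indicator function $1_S$, put
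\[
b_S(\la)=a(\la,-1_S)=m|S||S'|-\sum_{i\in S}\la_i.
\]
Up to a constant vector, any $\nu$ equals $-1_{S_1}-\dots-1_{S_r}$ for non-empty proper subsets $S_1\supseteq\dots\supseteq S_r$. We have $Q(\nu)\geq\sum_{i<j}|\nu_i-\nu_j|=\sum_k|S_k||S_k'|$, with equality only if $r\leq1$. Hence $a(\la,\nu)\geq\sum_kb_{S_k}(\la)$, with equality only if $r\leq1$. Therefore $\la$ is shortest in its coset if and only if all $b_S(\la)\geq0$. The other shortest vectors of that coset are then the $\la-2m\ell(1_S)$ with $b_S(\la)=0$. So the $G_\kappa|_{q=0}$ span the space of Laurent polynomials such that, for all $S$,
\begin{enumerate}[label=(\roman*)]
\item $c_\la=0$ if $b_S(\la)<0$,
\item $c_\la=c_{\la-2m\ell(1_S)}$ if $b_S(\la)=0$.
\end{enumerate}

At $q=0$ the factor $\prod_{i\in S,\,j\in S'}\vartheta(x_i-x_j)^{2m}$ is asymptotic to $u^{m\ell(1_S)}$ in the limit $\delta_{S,S'}$, and to $u^{-m\ell(1_S)}$ in the limit $\delta_{S',S}$. Thus (i) says that all limits of $G/\Theta^m$ exist, and (ii) says that opposite limits agree. We conclude by Lemma \ref{lem:pf} b).
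\end{proof}

\begin{nolabel}\label{no:chains}
Let $\CF$ be one of the systems $\Gamma(q),\CL,\CL^0,\CN$. Let $W$ be a $T$-free non-unital dg vertex algebra and $M$ a dg $W$-module. Put
\begin{align*}
B(\CF)&=\bigoplus_{n\geq1}\left(\frac{\CF_{\{1,\dots,n\}}\otimes(sW)^{\otimes n}}{\langle\partial_i+T_i\rangle_{1\leq i\leq n}}\right)_{\Sigma_n},&
B(\CF,M)&=\bigoplus_{n\geq0}\left(\frac{\CF_{\{0,\dots,n\}}\otimes(sW)^{\otimes n}\otimes sM}{\langle\partial_i+T_i\rangle_{1\leq i\leq n}}\right)_{\Sigma_n},
\end{align*}
and $C(\CF,M)=s^{-1}B(\CF,M)$. We think of the $i$-th entry as sitting at $x_i$, and of $M$ as sitting at the \emph{marked} point $x_0$. The differential is the internal one plus one term for each pair of points $\{i,j\}$. This term brings the two entries to the front and makes the replacement
\[
\phi\cdot sa_i\,sa_j\longmapsto(-1)^{|a_i|}\res_t\ \phi|_{x_i=x_j+t}\cdot s\bigl(Y(a_i,t)a_j\bigr),
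\]
with the new entry at $x_j$. If one of the two points is marked we take $j=0$, and otherwise the order is immaterial by \eqref{eq:skew}. This is the usual chiral differential \cite{BD}, \cite[Section 7]{vEH1}, and $d^2=0$ is the Borcherds identity. These verifications use only that $\CF$ is stable under derivatives and Laurent coefficients.

We shall often filter by the number of points. This filtration is exhaustive and bounded below, and the residues vanish in the associated graded. Since $W$ is $T$-free, the graded pieces are exact functors of the $\C[\partial_1,\dots,\partial_n]\rtimes\Sigma_n$-module of functions. They are also exact in $M$ and preserve quasi-isomorphisms in $M$. They preserve quasi-isomorphisms of $T$-free algebras as well, because these are homotopy equivalences over $\C[T]$.
\end{nolabel}

\begin{nolabel}\label{no:limit}
Let $V$ be a vertex algebra and take $W=V\otimes P$. The coordinate $x$ on $X_q$ defines $\CA_V$ even if $V$ is not quasiconformal. The complex $A_\bullet(q)=C(\Gamma(q),V)$ is Beilinson and Drinfeld's chain complex with coefficients in the vacuum module at the origin, formed with the $\mathcal D$-flat resolution given by $P$. Its homology is $\Hch_\bullet(X_q,\CA_V)$ by \cite[4.2.12, 4.2.19, 4.4.3]{BD}. By Proposition \ref{prop:theta} the $A_\bullet(q)$ are the fibres of a flat family of complexes over the disc, whose fibre at $0$ is
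\[
A_\bullet(0)=C(\CN,V).
\]
We define $\Hn_n(V)=H_n(A_\bullet(0))$.

For $n\leq1$ this is the limit studied in \cite{vEH1}. Indeed, in the spectral sequence of the filtration by points, total degrees $0$ and $1$ are computed by the row of internal degree $0$. This row is the complex of \ref{no:chains} with $V$ in place of $W$, as in \cite[Section 7]{vEH1}. It remains to compare the coefficient functions. Write $(x_0,x_1,x_2)=(0,x,y)$ and $\xi=f(y-x)-f(y)+f(x)-\frac12$. Up to scalars, the generators used in \cite[Section 10]{vEH1} specialise to $1,g(x)$ for one point, and for two points to
\[
1,\quad\xi,\quad g(x),\quad g(x)\xi+\tfrac12g'(x),\quad g(x)g(y).
\]
The first two generate $\CN_{\{0,1\}}$ over $\C[\partial_x]$. By partial fractions in $y$, the functions $1,\xi,g(y)$ generate $\CN_{\{0,1,2\}}$ over $\CN_{\{0,1\}}[\partial_y]$. Since $(\partial_x+\partial_y)\xi=g(y)-g(x)$, the five functions above generate it over $\C[\partial_x,\partial_y]$.
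\end{nolabel}

\section{The Derived Zhu Algebra}

\begin{nolabel}\label{no:cobar}
Let $W$ and $M$ be as in \ref{no:chains}, and write $B=B(\CL)$ and $B[M]=B(\CL,M)$. Define a coproduct on $B\oplus B[M]$ by summing over ordered partitions $S\sqcup S'$ of the set of points, applying $\delta_{S,S'}$ to the function and distributing the entries accordingly. It is well defined because $\delta$ commutes with derivatives, and it is coassociative. It commutes with $d$: a partition of the points after $i$ and $j$ have collided is a partition in which they share a block, and for these $\delta$ commutes with expansion.

The cobar construction of this dg coalgebra is the non-unital tensor algebra on symbols $\tau b=s^{-1}b$, with
\[
d(\tau b)=-\tau(db)-\sum(-1)^{|b'|}\tau b'\cdot\tau b'',
\]
where $\sum b'\otimes b''$ is the coproduct of $b$. Let $\CZ=\CZ_W$ be the part with no factor from $B[M]$, and $\CZ[M]$ the part with exactly one. Thus, with $\CZ_+=\C\oplus\CZ$,
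\[
\CZ=\bigoplus_{k\geq1}(s^{-1}B)^{\otimes k},\qquad\CZ[M]=\CZ_+\otimes C(\CL,M)\otimes\CZ_+.
\]
The first is a non-unital dg algebra and the second is a dg bimodule over it. By \ref{no:chains} both preserve quasi-isomorphisms, and $\CZ[M]$ is exact in $M$. Forgetting that a point is marked defines a map $B[W]\to B$, and hence a map of dg bimodules
\[
\rho:\CZ[W]\to\CZ.
\]

For $a\in W$ and $m\in M$ we write $[a]\in\CZ$ and $\langle m\rangle\in\CZ[M]$ for the generators with a single point. For $a,b\in W_0$ and $\phi\in\C[f]$ we have
\begin{equation}\label{eq:rel}
d\,\tau(\phi\cdot sa\,sb)=\phi|_{u=\infty}[a][b]-\phi|_{u=0}[b][a]-[a_{(\phi)}b].
\end{equation}

The \emph{derived Zhu algebra} of a vertex algebra $V$ is $\CZ(V)=\CZ_{V\otimes P}$, and $Z_n(V)=H_n(\CZ(V))$.
\end{nolabel}

\begin{nolabel}
For a dg $\CZ$-bimodule $Y$ we denote by $\Hoch_\bullet(\CZ,Y)$ the homology of the Hochschild complex $\bigoplus_{k\geq0}Y\otimes(s\CZ)^{\otimes k}$, and we put $\Hoch_\bullet(\CZ)=\Hoch_\bullet(\CZ,\CZ)$. This complex is the normalised Hochschild complex of $\CZ_+$ with coefficients in $Y$. It therefore computes the derived functor of $Y\mapsto Y_\natural=Y/[\CZ,Y]$.
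\end{nolabel}

\begin{prop}\label{prop:models}
The inclusions $C(\CL^0,M)\to\CZ[M]$ and $C(\CN,M)\to\CZ[M]_\natural$ are quasi-isomorphisms. Consequently
\[
H_\bullet(C(\CN,M))\cong\Hoch_\bullet(\CZ,\CZ[M]).
\]
\end{prop}

\begin{proof}
The first inclusion is a chain map because the coproduct vanishes on $\CL^0$. For a function in $\CN$ the terms of the coproduct come in pairs $b'\otimes b''+(-1)^{|b'||b''|}b''\otimes b'$. Each pair contributes a multiple of the graded commutator $[\tau b',\tau b'']$, so the second inclusion is a chain map too.

Filter by the total number of points. In the associated graded, the cones of the two inclusions are obtained by applying the exact functor of \ref{no:chains} to \eqref{eq:lin} and \eqref{eq:cyc} respectively, with $I=\{0,\dots,n\}$. They are acyclic by Lemma \ref{lem:res}.

Finally $\CZ[M]$ is free as a graded $\CZ_+$-bimodule and everything lies in non-negative degrees. So $\CZ[M]$ is semi-free, and $\CZ[M]_\natural$ computes its Hochschild homology.
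\end{proof}

\section{Commutative Vertex Algebras and Arc Spaces}\label{sec:comm}

\begin{nolabel}
For a commutative dg vertex algebra $A$ let $R(A)$ be its quotient by the ideal generated by $TA$. This functor is left adjoint to the inclusion of algebras with $T=0$. Its left derived functor is $\LR(A)=R(\tilde A)$, where $\tilde A\to A$ is a unital semi-free resolution. Up to quasi-isomorphism it is independent of $\tilde A$, and $H_0(\LR(A))=R(A)$ for $A$ in degree $0$.
\end{nolabel}

\begin{lem}\label{lem:loc}
For $a\in A$ one has $H_\bullet(\LR(A[a^{-1}]))=H_\bullet(\LR(A))[a^{-1}]$.
\end{lem}

\begin{proof}
Lift $a$ to $\tilde A_0$. Adjoin to $\tilde A$ generators $y$ and $\eta$ of degrees $0$ and $1$, with their derivatives, and set $d\eta=1-ay$. The first Koszul relation inverts $a$. After that the relation $T^j(ay)=aT^jy+\cdots$ eliminates the variable $T^jy$, for each $j\geq1$. So we have a semi-free resolution of $A[a^{-1}]$. Applying $R$ gives $R(\tilde A)[y,\eta]$, which is quasi-isomorphic to $R(\tilde A)[a^{-1}]$.
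\end{proof}

\begin{prop}\label{prop:comm}
Let $A$ be a commutative vertex algebra. Then $\CZ(A)$ and $\LR(A)$ are connected by quasi-isomorphisms of dg algebras, under which the class of $[e]$ corresponds to $1$.
\end{prop}

\begin{proof}
Let $W=\Sym^{>0}(\C[T]\otimes E)\to A$ be a non-unital semi-free resolution. The quasi-isomorphisms $A\otimes P\leftarrow W\otimes P\to W$ connect $\CZ(A)$ with $\CZ_W$. The algebra $W_+$ is a unital semi-free resolution of $A\times\C$. By Lemma \ref{lem:loc}, applied to the two idempotents, $R(W_+)\to\LR(A)\times\C$ is a quasi-isomorphism. Hence so is $R(W)\to\LR(A)$.

Define $\varepsilon:\CZ_W\to R(W)=\Sym^{>0}E$ by sending $[a]$ to the class of $a$, and generators with two or more points to $0$. It is a chain map. For two points this follows from \eqref{eq:rel}, with Koszul signs, because $a_{(\phi)}b=(\res\phi)\,ab$ in $R(W)$ and $\res\phi=\phi|_{u=\infty}-\phi|_{u=0}$. For more points, every term of the differential contains a generator killed by $\varepsilon$.

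We show that $\varepsilon$ is a quasi-isomorphism. Filtering by internal degree, we may drop the differential of $W$. Chains with constant function and entries in $E$ then form a subcoalgebra $\Sym^{>0}(sE)\subset B$ with zero differential. Its cobar construction maps quasi-isomorphically to $\Sym^{>0}E$, by Koszul duality of symmetric and exterior algebras. In each polynomial degree in $E$ the cobar constructions involve boundedly many factors. So it suffices to prove that $\Sym^{>0}(sE)\subset B$ is a quasi-isomorphism.

Both sides are sums of polynomial functors of $E$, so we may restrict to the part $B^{(m)}$ which is multilinear in basis vectors $v_1,\dots,v_m$. We have $B^{(1)}=\C\,sv_1$. For $m>1$, embed a shift of $B^{(m-1)}$ in $B^{(m)}$ by adding a point $x_k$ with entry $sv_m$, on which the function does not depend. Filter by the size of the set $I$ of points carrying at least one of $v_1,\dots,v_{m-1}$. There are two kinds of chains.
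\begin{itemize}
\item If $v_m$ is alone at its point $x_k$, its derivatives can be moved onto the function. These chains have coefficients in $\CL_{I\cup k}$.
\item If $v_m$ shares the point $x_i$, the chains have coefficients in $\CL_I\otimes\C[T]v_m$. This is isomorphic to $\CP_{ik}$ under $T^jv_m/j!\mapsto t^{-j-1}$, with $\partial_i+T$ corresponding to the derivative in $x_i$.
\end{itemize}
The graded differential maps the first kind to the second by taking polar parts. By \eqref{eq:pf} and exactness, the embedding is a quasi-isomorphism. Induction on $m$ finishes the proof.
\end{proof}

The second part of the next proposition rests on a regular sequence argument for jets going back to \cite{Mustata}. See also \cite{DMO} on derived arc spaces.

\begin{prop}\label{prop:arcs}
Let $R$ be a commutative algebra of finite type.
\begin{enumerate}
\item $H_1(\LR(JR))=0$.
\item Suppose that $\Spec R$ is a local complete intersection of pure dimension $d$, and that its $m$-th jet scheme has dimension $(m+1)d$ for every $m$. Then $H_n(\LR(JR))=0$ for all $n>0$.
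\end{enumerate}
\end{prop}

\begin{proof}
Let $\tilde R=\Sym E\to R$ be a resolution by a free commutative dg algebra. Then $J\tilde R=\Sym(\C[T]\otimes E)$ is semi-free with $H_0(J\tilde R)=JR$. It can be completed to a resolution of $JR$ by adjoining generators of degree at least $2$. So $\LR(JR)$ is obtained from $\tilde R$ by adjoining generators of degree at least $2$, which proves a).

Since $J(R[a^{-1}])=(JR)[a^{-1}]$, Lemma \ref{lem:loc} reduces b) to the case $R=\C[y_1,\dots,y_{d+r}]/(h_1,\dots,h_r)$. Take for $\tilde R$ the Koszul complex. The $m$-th jet scheme is cut out by the $(m+1)r$ equations $T^jh_i$, $j\leq m$, and has codimension $(m+1)r$. So the Koszul complex of these equations is acyclic in positive degrees. The union of these complexes is $J\tilde R$, which is therefore a resolution of $JR$. Thus $\LR(JR)=\tilde R$.
\end{proof}

\section{Main Theorem}

In this section $V$ is any vertex algebra, $W=V\otimes P$ and $\CZ=\CZ(V)$.

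\begin{nolabel}\label{no:filt}
Let $0=G_{-1}\subset G_0\subset\cdots$ be an exhaustive filtration of $V$ with $\vac\in G_0$. Assume that $(G_p)_{(n)}G_{p'}$ lies in $G_{p+p'}$ for all $n$, and in $G_{p+p'-1}$ for $n\geq0$. Then $\gr V$ is commutative. The induced filtration of $W$ splits over $\C[T]$, since its graded pieces are free. Hence $\CZ$ acquires an exhaustive filtration, bounded below, with
\begin{equation}\label{eq:gr}
\gr\CZ(V)=\CZ(\gr V)\simeq\LR(\gr V).
\end{equation}

Every $V$ has such a filtration, namely $G_0=\C\vac$ and $G_1=V$. By Proposition \ref{prop:comm}, left and right multiplication by $[e]$ are quasi-isomorphisms of $\gr\CZ$, and hence of $\CZ$. The class of $[e]$ is idempotent by \eqref{eq:rel} with $\phi=f$. Therefore it is a two-sided unit of $H_\bullet(\CZ)$.
\end{nolabel}

\begin{lem}\label{lem:plus}
The map $\CZ_+\to\CZ[W_+]$, $z\mapsto z\langle\vac_+\rangle$, is a quasi-isomorphism.
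\end{lem}

\begin{proof}
Let $B'\subset B[W_+]$ be spanned by the chains whose marked entry is $\vac_+$ and whose function is independent of $x_0$. It is a dg sub-bicomodule, isomorphic to a shift of $\C\oplus B$. Let $\CZ'\subset\CZ[W_+]$ be the dg bimodule which it generates.

Filter by the number $n$ of entries from $W$, counting the marked entry if it lies in $W$. In the associated graded the only surviving residues are those at a marked entry $\vac_+$. They are given by $Y(a,t)\vac_+=e^{tT}a$. Put $I=\{1,\dots,n\}$, with $n\geq1$. Expansion in $t=x_i-x_0$ shows that $\CP_{i0}$ is freely generated over $\C[\partial_i]$ by $t^{-1}\CL_{(I\cup0)\setminus i}$. Hence $\phi\otimes a\mapsto\res_t\phi\,e^{tT}a$ is an isomorphism
\[
(\CP_{i0}\otimes W)/\langle\partial_i+T\rangle\cong\CL_{(I\cup0)\setminus i}\otimes W.
\]
So the surviving residue map is obtained by applying the exact functor of \ref{no:chains} to $\CL_{I\cup0}\to\bigoplus_i\CP_{i0}$. By \eqref{eq:pf} it is surjective with kernel $\gr_nB'$. Thus $\gr(B[W_+]/B')$ is acyclic. Filtering further by the number of tensor factors, which is bounded for fixed $n$, we see that $\CZ[W_+]/\CZ'$ is acyclic.

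The complex $\CZ'$ is the cone of
\[
\CZ_+\otimes s^{-1}B\otimes\CZ_+\to\CZ_+\otimes\CZ_+,\qquad z\otimes b\otimes z'\mapsto\pm(zb\otimes z'-z\otimes bz').
\]
As $\CZ_+$ is the tensor algebra on $s^{-1}B$, this map is injective and multiplication identifies its cokernel with $\CZ_+$. The lemma follows.
\end{proof}

\begin{prop}\label{prop:vacuum}
The bimodule maps $\CZ[V]\leftarrow\CZ[W]\xrightarrow{\rho}\CZ$ are quasi-isomorphisms.
\end{prop}

\begin{proof}
The first is induced by the quasi-isomorphism $W\to V$. For the second, let $M$ be either $V$ or the trivial module $\C=W_+/W$. By Proposition \ref{prop:models} each class in $H_\bullet(\CZ[M])$ is represented by a cycle $c\in C(\CL^0,M)$. Form $c'\in C(\CL,M)$ by adding a point $y$ with entry $se$ and multiplying the function by $f(y-x_0)$. The field $Y(e,t)$ has no polar part, so the only new residue is at $y=x_0$. The function of $c$ is killed by every partition separating its points, so the only term of the coproduct is the one with $S=\{y\}$. Hence
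\[
dc'=[e]\,c-e_{(f)}c,
\]
where $e_{(f)}$ acts on the marked entry. So $[e]$ acts as the identity on $H_\bullet(\CZ[V])=H_\bullet(\CZ[W])$, and as zero on $H_\bullet(\CZ[\C])$.

Multiply the long exact sequence of $0\to\CZ[W]\to\CZ[W_+]\to\CZ[\C]\to0$ on the left by the idempotent $[e]$. With Lemma \ref{lem:plus} and \ref{no:filt} this gives
\[
H_\bullet(\CZ[W])\cong[e]H_\bullet(\CZ_+)\langle\vac_+\rangle=H_\bullet(\CZ)\langle\vac_+\rangle.
\]
Here $\langle e\rangle$ corresponds to $[e]\langle\vac_+\rangle$, by the marked version of \eqref{eq:rel}. So $z\mapsto z\langle e\rangle$ is a bijection $H_\bullet(\CZ)\to H_\bullet(\CZ[W])$. Since $\rho(z\langle e\rangle)=z[e]=z$, its inverse is induced by $\rho$.
\end{proof}

Theorem \ref{thm:A} is contained in the following statement, on taking $d=1$.

\begin{thm}\label{thm:main}
For every vertex algebra $V$ one has $Z_0(V)=\zhu(V)$, and $\Hn_n(V)\cong\Hoch_n(\CZ(V))$ for all $n$. Let $\gamma_n$ be induced by $\CZ(V)\to\zhu(V)$. Let $d\geq1$ and suppose that $Z_i(V)=0$ for $0<i<d$. Then $\gamma_n$ is an isomorphism for $n<d$, and there is an exact sequence
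\[
\Hn_{d+1}(V)\xrightarrow{\gamma_{d+1}}\Hoch_{d+1}(\zhu(V))\to\frac{Z_d(V)}{[\zhu(V),Z_d(V)]}\to\Hn_d(V)\xrightarrow{\gamma_d}\Hoch_d(\zhu(V))\to0.
\]
\end{thm}

\begin{proof}
Propositions \ref{prop:models} and \ref{prop:vacuum} give
\begin{equation}\label{eq:small}
Z_\bullet(V)\cong H_\bullet(C(\CL^0,V))
\end{equation}
and $\Hn_\bullet(V)\cong\Hoch_\bullet(\CZ,\CZ[V])\cong\Hoch_\bullet(\CZ)$. In degree $0$ the right-hand side of \eqref{eq:small} is $V/V_{(g)}V$, and the product is $a_{(f)}b$ by \eqref{eq:rel}.

Filter the Hochschild complex by the number of tensor factors. We get a first quadrant spectral sequence in which $E^2_{k,j}$ is the part of internal degree $j$ of $\Hoch_k$ of the unital graded algebra $Z_\bullet(V)$. Its row $j=0$ is $\Hoch_\bullet(\zhu(V))$, the rows $0<j<d$ vanish, and $E^2_{0,d}=Z_d(V)/[\zhu(V),Z_d(V)]$. The stated sequence is the exact sequence of low degree terms.
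\end{proof}

\begin{cor}\label{cor:free}
Let $V$ be quasiconformal, finitely strongly generated and classically free. Then $Z_1(V)=0$. If moreover $R_V$ satisfies the hypothesis of Proposition \ref{prop:arcs} b), then $Z_n(V)=0$ for all $n>0$ and every $\gamma_n$ is an isomorphism.
\end{cor}

\begin{proof}
Li's increasing standard filtration \cite{Li} is of the kind considered in \ref{no:filt}. Its associated graded is isomorphic, as a differential algebra, to that of Li's decreasing filtration \cite[Proposition 2.6.1]{A1}, and hence to $JR_V$. Now apply \eqref{eq:gr}, Proposition \ref{prop:arcs} and Theorem \ref{thm:main}.
\end{proof}

The jet schemes of a $d$-dimensional local complete intersection variety with rational singularities are irreducible of dimension $(m+1)d$ \cite{Mustata}. So Theorem \ref{thm:B} a) follows.

\section{A Hopf Formula}

Let $N$ be an ideal of a vertex algebra $F$, and let $J$ be its image in $\zhu(F)$. The operator $T$ induces a bimodule endomorphism of $\zhu(N)$. For $n\in\Z$ put
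\[
Q_n=\zhu(N)/(T+n)\zhu(N).
\]
The following is an analogue of Hopf's formula for the second homology of a group.

\begin{thm}\label{thm:hopf}
If $Z_1(F)=0$ then there is an exact sequence of $\zhu(F)$-bimodules
\begin{equation}\label{eq:hopf}
0\to Z_1(F/N)\to Q_0\to J\to0.
\end{equation}
\end{thm}

\begin{proof}
Let $\mathcal I$ be the kernel of the surjection of dg algebras $\CZ(F)\to\CZ(F/N)$. The long exact sequence gives \eqref{eq:hopf} with $H_0(\mathcal I)$ in place of $Q_0$. The quasi-isomorphisms leading to \eqref{eq:small} are natural. So $\mathcal I$ is quasi-isomorphic to the kernel of $C(\CL^0,F)\to C(\CL^0,F/N)$, where the complexes are formed with $F\otimes P$ and $(F/N)\otimes P$.

In degree $0$ this kernel is $N$. In degree $1$ it is spanned by the chains with function $g$ and with at least one of the two entries coming from $N$. Thus $H_0(\mathcal I)=N/(F_{(g)}N+N_{(g)}F)$. We have $Tb=b_{(g)}\vac$, and \eqref{eq:skew} gives $N_{(g)}F\subset F_{(g)}N+TN$ because $g$ is even. Hence $H_0(\mathcal I)=Q_0$. The bimodule structures agree by \eqref{eq:rel} with $\phi=f$ and $\phi=f-1$.
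\end{proof}

\begin{cor}\label{cor:vir}
For every minimal model $V=\vir_{p,p'}$ one has $Z_1(V)=0$ and $\Hn_1(V)=0$.
\end{cor}

\begin{proof}
Take for $F$ the universal Virasoro vertex algebra, so that $\zhu(F)=\C[\omega]$ and $Z_1(F)=0$. The ideal $N$ is generated by one singular vector $v$, and $\zhu(V)$ is finite dimensional and semisimple \cite{Wang}.

For $n\geq2$ and homogeneous $b\in N$, the vector $L_{-n}b$ agrees with $\omega_{(\partial^{n-2}f)}b$ up to a non-zero scalar and terms of lower weight. The class of the latter is $\omega\cdot b$ if $n=2$, and $0$ if $n>2$. Also $L_{-1}b=0$ in $Q_0$. By induction on weight, $v$ generates $Q_0$ as a left $\C[\omega]$-module. A surjection from a cyclic module onto the non-zero ideal $J\subset\C[\omega]$ is injective, so $Z_1(V)=0$. Then $\Hn_1(V)=\Hoch_1(\zhu(V))=0$.
\end{proof}

\begin{lem}\label{lem:Qn}
One has $J\cdot Q_n=0$ for $n>0$, and $Q_n\cdot J=0$ for $n<0$.
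\end{lem}

\begin{proof}
Let $a,b\in N$ and $\phi\in g\,\C[f]$. Then $b_{(\phi(-x))}a=0$ in $\zhu(N)$. Since $T=-n$ on $Q_n$, formula \eqref{eq:skew} yields $a_{(u^n\phi)}b=0$ in $Q_n$.

For $n>0$ take $\phi=u^{-n}f^{n+1}$, which vanishes at $u=0,\infty$. As $f^{n+1}-f\in g\,\C[f]$, we get $a\cdot b=0$. For $n<0$ take $\phi=u^{-n}(1-f)^{1-n}$, which in the same way gives $b\cdot a=0$.
\end{proof}

\section{Admissible Levels}\label{sec:adm}

\begin{nolabel}\label{no:facts}
Let $\g=\n_-\oplus\h\oplus\n_+$ be a simple Lie algebra and $k$ an admissible level. Put $F=V^k(\g)$ and $V=V_k(\g)=F/N$. Then $\zhu(F)=U=U(\g)$ and $\zhu(V)=U/J$, and $Z_1(F)=0$ by Corollary \ref{cor:free}.

We identify $\la\in\h^*$ with the affine weight $\la+k\Lambda_0$ and write $\widehat\Delta(\la)$ for its set of integral real roots. The extended affine Weyl group $\widetilde W$ acts on $\h^*$ by the dot action of level $k$. Let $\Prk$ be the set of $\la$ which are regular dominant as affine weights and satisfy $\widehat\Delta(\la)=y\widehat\Delta(0)$ for some $y\in\widetilde W$. The Verma and simple $\g$-modules are $M(\la)$ and $L(\la)$. A bimodule over a reductive Lie algebra is called \emph{Harish-Chandra} if it is a sum of finite dimensional simple modules for the adjoint action. We use the following known results.
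\begin{enumerate}
\item \cite{KW}, see also \cite{A3}. The simple roots of $\widehat\Delta(0)$ are those of $\g$ and one further root $\dot\alpha_0\in-\beta+\Z\delta$, where $\beta$ is the highest root or the highest short root. Put $m=\langle k\Lambda_0+\widehat\rho,\dot\alpha_0^\vee\rangle$. Then $N$ is a quotient of the Weyl module with top $L(m\beta)$.
\item \cite{A3}, \cite[Section 3]{AvE}. One has $JL(\mu)=0$ if and only if $\mu\in\Prk$. Moreover $U/J=\prod_\nu U/\Ann L(\nu)$, where $\nu$ runs over $\Prk$ modulo equality of central characters. The factors with integral $\nu$ are finite dimensional.
\item \cite{FZ}. If $M$ is the Weyl module with top $E$, then the action map $U\otimes E\to\zhu(M)$ is bijective.
\item \cite[Theorem 5.9]{BG}. Let $\la$ be regular dominant for $\g$. On finitely generated Harish-Chandra bimodules whose right central character is that of $\la$, the functor $Y\mapsto Y\otimes_UM(\la)$ is exact and faithful, with values in the category $\mathcal O$.
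\item (Zhelobenko operators, \cite{KO,KS}.) Let $\fl=\C e^-\oplus\h\oplus\C e^+$ be reductive of semisimple rank one, with coroot $h$ and reflection $\sigma$. Let $Y$ be a Harish-Chandra $\fl$-bimodule. After inverting all $h+j$, $j\in\Z$, the space $Y/(e^-Y+Ye^+)$ carries an invertible operator, natural in $Y$, which twists both actions of $\h$ by the dot action of $\sigma$.
\end{enumerate}
By a) and c), $\zhu(N)$ is a Harish-Chandra bimodule generated by the image of $L(m\beta)$. Its subquotients are finitely generated, and their adjoint weights lie in the root lattice.
\end{nolabel}

\begin{nolabel}
For a $U$-bimodule $Y$ put $\overline Y=Y/(\n_-Y+Y\n_+)$. The left and right actions of $\h$ make it a module over $\C[\h^*\times\h^*]$. Let $\Phi_{\mu,\la}(Y)$ be its localisation at the point $(\mu,\la)$. We shall study the support of
\[
\CK=\ker\bigl(\overline{\zhu(N)}\to\overline U\bigr).
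\]
The operator $T=\omega_{(0)}$ acts on $\zhu(N)$ as the commutator with the class of the Sugawara vector. So it acts on $\overline{\zhu(N)}$ as the function $c(\mu)-c(\la)$, where $c(\la)=|\la+\rho|^2/2(k+h^\vee)$ and $\rho$ now denotes the Weyl vector.
\end{nolabel}

\begin{lem}\label{lem:exact}
Let $\la,\mu\in\Prk$ and $\Phi=\Phi_{\mu,\la}$. If $0\to Y'\to Y\to J\to0$ is an exact sequence of bimodules, then $0\to\Phi(Y')\to\Phi(Y)\to\Phi(U)$ is exact.
\end{lem}

\begin{proof}
It suffices to show that the higher left derived functors of $\Phi$ vanish on $U$ and on $U/J$. For $U$ this follows from the PBW theorem. Let $D$ be a factor of $U/J$ as in \ref{no:facts} b), and let $\mathfrak m$ be the maximal ideal of the centre which kills it.

Let $\widetilde M$ be the localisation of $U/U\n_+$ at $\la$ for the right action of $\h$. It is flat over the centre. As $\la$ is regular, $\widetilde M/\mathfrak m\widetilde M$ is $M(\la)$ if $\mathfrak mM(\la)=0$, and is zero otherwise. In the second case there is nothing to prove. In the first, $D\otimes^L_U\widetilde M=D\otimes^L_{U/\mathfrak mU}M(\la)$. Resolve $D$ by Harish-Chandra bimodules $E\otimes U/\mathfrak mU$, which are free on the right. By \ref{no:facts} d) the derived tensor product is a single module $M\in\mathcal O$. Finally $H_j(\n_-,M)_\mu$ is dual to $\Ext^j_{\mathcal O}(M,M(\mu)^\vee)$. This vanishes for $j>0$, because the dual Verma module of a dominant weight is injective.
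\end{proof}

\begin{lem}\label{lem:reflect}
Let $(\mu,\la)$ lie in the support of $\CK$. Let $y\in\widetilde W$ be either an element of length $0$, or an affine simple reflection $s_i$ with $\alpha_i\notin\widehat\Delta(\la)$. Then $(y\cdot\mu,y\cdot\la)$ lies in the support of $\CK$.
\end{lem}

\begin{proof}
Let $M$ be $F$ or $N$, and let $\mathcal R=\C[u^{\pm1},(u-1)^{-1}]$. The operators $a_{(\phi)}$ define a projective action of $\g\otimes\mathcal R$ on $M$, with cocycle
\[
k\res_{u=1}(dX,X')=-k\res_{u=0}(dX,X')-k\res_{u=\infty}(dX,X').
\]
By the PBW theorem a Weyl module is freely generated by its top over $\g\otimes f\,\C[f]$. Its coinvariants for the ideal $\g\otimes g\,\C[f]$ are therefore $U\otimes E$. By \ref{no:facts} c) they equal its Frenkel-Zhu bimodule. This equality passes to quotients of Weyl modules, so it holds for $M$. Consequently
\[
\overline{\zhu(M)}=M/\fa M.
\]
Here $\fa\subset\g\otimes\mathcal R$ consists of the elements whose expansions at $u=0$ and $u=\infty$ lie in the completed positive and negative parts $\widehat\n_+\subset\g[[u]]$ and $\widehat\n_-\subset\g[[u^{-1}]]$ of the loop algebra. This description treats all the affine simple roots alike.

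Let $e_i^\pm\in\g[u^{\pm1}]$ be the Chevalley generators, and put $\fl_i=\C e_i^-\oplus\h\oplus\C e_i^+$. Let $\n_i^\pm$ be obtained from $\widehat\n_\pm$ by omitting the root space of $e_i^\pm$. Define $\fa_i$ and $\fq_i$ like $\fa$, using $\n_i^\pm$ and $\fl_i+\n_i^\pm$ respectively. Jets at $0$ and $\infty$ can be prescribed freely, so $\fq_i/\fa_i\cong\fl_i\oplus\fl_i$. On $\fq_i$ the residues of the cocycle at $0$ and $\infty$ depend only on the respective components $X_0,X_\infty\in\fl_i$. Hence $M/\fa_iM$ is a bimodule over the Levi subalgebra of $\widehat\g$ at the node $i$, at level $k$, with $X\in\fq_i$ acting as $v\mapsto X_\infty v-vX_0$. In particular $[e_0^+,e_0^-]$ acts on either side as $k-\theta^\vee$.

The adjoint action comes from the subalgebra $\fl_i\subset\g[u^{\pm1}]$. This is regular at $x=0$, so it preserves the finite dimensional subspaces of $M$ of bounded conformal weight, and $\h$ acts semisimply. Thus $Y=M/\fa_iM$ is a Harish-Chandra bimodule, and $Y/(e_i^-Y+Ye_i^+)=M/\fa M$. For $y=s_i$ the lemma now follows from \ref{no:facts} e), applied to the map $N/\fa_iN\to F/\fa_iF$.

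An element $y$ of length $0$ is represented by a loop $\dot w\,u^\varpi$ in the adjoint group $G$, where $\dot w$ normalises $\h$ and $\varpi$ is a coweight. This loop lies in $G[[x]]$, so it acts on $F$ and preserves $N$. Conjugation by it preserves $\fa$. No central term appears, since $(\varpi,X)\,du/u$ has no residue at $0$ or $\infty$ for $X\in\fa$. The conjugation permutes the $\fq_i$ and the lines $\C e_i^\pm$ according to $y$. It therefore permutes the left and right actions of the coroots $[e_i^+,e_i^-]$ on $M/\fa M$ in the same way. This proves the lemma for $y$.
\end{proof}

\begin{lem}\label{lem:integral}
Let $\la,\mu\in\Prk$ satisfy $\widehat\Delta(\la)=\widehat\Delta(\mu)=\widehat\Delta(0)$, and suppose that $n=c(\la)-c(\mu)$ is an integer. Then $(\mu,\la)$ is not in the support of $\CK$.
\end{lem}

\begin{proof}
Write $\Phi=\Phi_{\mu,\la}$. Both weights are dominant integral for $\g$, so $Y_0=\Hom(L(\la),L(\mu))$ is a finite dimensional simple bimodule. We make three observations.

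First, $Y_0$ is not a quotient of $\zhu(N)$. Regular dominance with respect to $\dot\alpha_0$ gives $\langle\la,\beta^\vee\rangle\leq m-1$ and $\langle\mu,\beta^\vee\rangle\leq m-1$. As $\beta^\vee$ is dominant, its adjoint eigenvalues on $Y_0$ are at most $2m-2$. But it has the eigenvalue $2m$ on $L(m\beta)$.

Second, let $Y$ be a finitely generated Harish-Chandra bimodule killed by $J$ on one side, with $\Phi(Y)\neq0$. Then $Y_0$ is a direct summand of $Y$. Indeed, suppose for instance that $JY=0$. Then $Y$ decomposes according to the factors of $U/J$, and only the summand belonging to $\End L(\mu)$ contributes to $\Phi(Y)$. This summand is finitely generated as a left module, hence finite dimensional and semisimple. Among finite dimensional simple bimodules only $Y_0$ survives $\Phi$.

Third, $\Ext^1(J,Y_0)=0$ in the category of $U$-bimodules. This group lies between $\Ext^1(U,Y_0)=H^1(\g,Y_0)=0$ and $\Ext^2(U/J,Y_0)$. The factors of $U/J$ with non-integral central character contribute nothing to the latter. The finite dimensional factors contribute nothing by Whitehead's second lemma for $\g\oplus\g$.

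It follows that $\Phi(Z_1(V))=0$. Otherwise $Z_1(V)$, which is killed by $J$, would map onto $Y_0$. By \eqref{eq:hopf} and the third observation this map would extend to $Q_0$, contrary to the first. By Lemma \ref{lem:exact}, $\Phi(Q_0)\to\Phi(U)$ is therefore injective.

If $\mu=\la$, then only the adjoint weight $0$ contributes to $\Phi$, so $T$ acts by zero on $\Phi(\zhu(N))$. Thus $\Phi(\zhu(N))=\Phi(Q_0)$ and we are done.

If $\mu\neq\la$, then $\Phi(U)=0$, so $\Phi(Q_0)=0$. For $n\neq0$ we also have $\Phi(Q_n)=0$, by Lemma \ref{lem:Qn} and the first two observations. In either case $T+n$ is surjective on $\Phi(\zhu(N))$. This module is finitely generated over the local ring, and $T+n$ acts by a function vanishing at $(\mu,\la)$. So it is zero by Nakayama's lemma.
\end{proof}

\begin{thm}\label{thm:adm}
For every simple $\g$ and every admissible $k$, one has $Z_1(V_k(\g))=0$ and
\[
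\Hn_1(V_k(\g))\cong\Hoch_1(\zhu(V_k(\g)))=0.
\]
\end{thm}

\begin{proof}
Suppose that $Z_1(V)\neq0$. It is a finitely generated Harish-Chandra bimodule over $U/J$. By \ref{no:facts} b) and d) there is $\la\in\Prk$ with $Z_1(V)\otimes_UM(\la)\neq0$. This module has a simple quotient $L(\mu)$, and $\mu\in\Prk$ by \ref{no:facts} b). Thus $\Phi_{\mu,\la}(Z_1(V))\neq0$. It follows that $\mu-\la$ lies in the root lattice, so that $\widehat\Delta(\mu)=\widehat\Delta(\la)$. Also $c(\mu)=c(\la)$, because $T=0$ on $Z_1(V)$. By \eqref{eq:hopf} the kernel of $\zhu(N)\to J$ maps onto $Z_1(V)$. So Lemma \ref{lem:exact} shows that $(\mu,\la)$ lies in the support of $\CK$.

Choose $y\in\widetilde W$ of minimal length with $\widehat\Delta(\la)=y\widehat\Delta(0)$. If its length is positive, choose $s_i$ such that $s_iy$ is shorter. Then $\alpha_i\notin\widehat\Delta(\la)$, since otherwise $s_i$ would preserve $\widehat\Delta(\la)$, contrary to minimality. So $s_i\cdot\la$ and $s_i\cdot\mu$ again lie in $\Prk$, and Lemma \ref{lem:reflect} applies. Repeating this step, and finally applying an element of length $0$, we reach a pair in the support of $\CK$ with integral root system $\widehat\Delta(0)$.

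The group $\widetilde W$ acts on $\la+\rho$ through the finite Weyl group and translations by $(k+h^\vee)$ times coweights. Such a translation changes $c(\la)-c(\mu)$ by the pairing of $\la-\mu$ with a coweight, which is an integer. The new pair therefore contradicts Lemma \ref{lem:integral}. Hence $Z_1(V)=0$, and $\gamma_1$ is an isomorphism.

Finally $\Hoch_1(U/J)$ is a quotient of $\Hoch_1(U,U/J)=H_1(\g,U/J)$. This vanishes because the adjoint action is locally finite.
\end{proof}

\begin{cor}
Let $\DS$ be the Drinfeld-Sokolov reduction for a nilpotent element of $\g$ with a good even grading. Then $Z_1(\DS(V_k(\g)))=0$ for every admissible $k$.
\end{cor}

\begin{proof}
We use the following results of \cite{A2}. The functor $\DS$ is exact on the Kazhdan-Lusztig category, which contains $N$ and $F$. Its finite analogue, also written $\DS$, is exact on finitely generated Harish-Chandra bimodules. There is a natural isomorphism $\zhu(\DS(M))\cong\DS(\zhu(M))$ \cite[Theorem 8.1]{A2}.

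This isomorphism respects $T$, which on each side is the commutator with the class of a conformal vector. Indeed the conformal vector of the BRST complex differs from the Sugawara vector by a total derivative and a ghost term. The first has class zero. The class of the second is central in the Clifford algebra, hence scalar.

Theorems \ref{thm:hopf} and \ref{thm:adm} say that $\zhu(N)\xrightarrow{T}\zhu(N)\to\zhu(F)$ is exact. Hence the same is true with $\DS(N)$ and $\DS(F)$ in place of $N$ and $F$. The universal $W$-algebra $\DS(F)$ is classically free, so Corollary \ref{cor:free} and Theorem \ref{thm:hopf} give the result.
\end{proof}

Together with Corollary \ref{cor:vir} this proves Theorem \ref{thm:B} b).

\section{Examples}\label{sec:examples}

In this section we prove Theorem \ref{thm:C}.

\begin{nolabel}
Let $V=\mathcal W(p)$, $p\geq2$. We need the following facts from \cite{AM1,AM2,ALM}. The vertex algebra $V$ is simple and $C_2$-cofinite, of central charge $1-6(p-1)^2/p$. It is strongly generated by $\omega$ and a three dimensional space $E$ of primary vectors of weight $h=2p-1$, each of which generates an irreducible Virasoro module. The Lie algebra $\mathfrak{sl}_2$ acts on $V$ by derivations which kill $\omega$, and $E$ is the adjoint representation. Finally
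\[
\zhu(V)\cong\C\times\bigl(\C[t]/(t^2)\bigr)^{p-1}\times\prod_{j=p}^{2p-1}\mathsf M_j,
\]
where $\mathsf M_j$ is the algebra of $2\times2$ matrices on a top level of conformal weight $h_j=(j^2-(p-1)^2)/4p$.

In particular $\dim\Hoch_1(\zhu(V))=p-1$. The map $E\to\mathsf M_j$ is $\mathfrak{sl}_2$-equivariant, and its image generates $\mathsf M_j$ because $\omega$ is central. So it is injective.
\end{nolabel}

\begin{thm}
For $V=\mathcal W(p)$ the kernel of $\gamma_1$ has dimension at least $3(p-1)$.
\end{thm}

\begin{proof}
We first construct classes in $Z_1(V)$. Let $V^0\subset V$ be the Virasoro subalgebra, and let $M$ be the $V^0$-module generated by $w\in E$. By irreducibility its singular vector of level $3$ vanishes:
\[
\bigl(L_{-1}^3-2(h+1)L_{-2}L_{-1}+h(h+1)L_{-3}\bigr)w=0.
\]
On the $\zhu(V^0)$-bimodule $\zhu(M)$, let $\mathsf x$ and $\mathsf y$ be left and right multiplication by the element which acts as $L_0$ on top levels. In the original presentation of \cite{FZ} one has $[L_{-n}v]=(-1)^n(n\mathsf y-\mathsf x+\Delta)[v]$ for $n\geq1$ and $v$ of weight $\Delta$. The change of coordinate in \ref{no:zhu} fixes the primary vector $w$. So the relation above becomes
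\[
(\mathsf x-\mathsf y)\,\Pi(\mathsf x,\mathsf y)\,[w]=0,\qquad\Pi=(\mathsf x-\mathsf y)^2-2p(\mathsf x+\mathsf y)+2p-1.
\]
Choose $w'\in M$ representing $\Pi(\mathsf x,\mathsf y)[w]$ in $M/V^0_{(g)}M$. On this quotient $\mathsf x-\mathsf y=T$. Hence $w'_{(g)}\vac=Tw'=\sum_i{a_i}_{(g)}b_i$ for some $a_i\in V^0$ and $b_i\in M$. Suppressing suspensions and the factor $p_0$, we obtain a cycle
\[
z_w=g\cdot\Bigl(w'\otimes\vac-\sum_ia_i\otimes b_i\Bigr)\in C(\CL^0,V)_1,
\]
and so, by \eqref{eq:small}, a class in $Z_1(V)$.

Next we detect these classes. For $D\in\mathfrak{sl}_2$ the fields $Y(a,x)+\epsilon xY(Da,x)$ are mutually local, and are translation covariant for $T+\epsilon D$. They make $V[\epsilon]/(\epsilon^2)$ a vertex algebra over $\C[\epsilon]/(\epsilon^2)$. Performing our constructions over this ring deforms $C(\CL^0,V)$, the dg algebra $\CZ(V)$, its bimodules $\CZ[V]$ and $\CZ[W]$, its Hochschild complex, and all the maps between them. The deformed complexes are free over $\C[\epsilon]/(\epsilon^2)$, by $T$-freeness. So there are compatible connecting homomorphisms
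\[
\beta_D:Z_1(V)\to\zhu(V),\qquad\Hoch_1(\CZ(V))\to\Hoch_0(\zhu(V)).
\]
The first is a bimodule map, by the Leibniz rule. On $C(\CL^0,V)$ it is given, up to an overall sign, by $g\cdot a\otimes b\mapsto(Da)_{(xg)}b$, which is linear in $D$. Since $Da_i=0$, we find that $\beta_D(z_w)$ is the class of $\pm Dw'$. Its component in $\mathsf M_j$ is
\[
\pm\Pi(h_j,h_j)\,Dw=\pm(p^2-j^2)\,Dw.
\]

Let $\tr_j$ be the trace on $\mathsf M_j$. The functionals $\tr_j\circ\beta_D$ factor through the image of $Z_1(V)$ in $\Hoch_1(\CZ(V))$, which is $\ker\gamma_1$. Suppose that $\sum_{j>p}\tr_j\circ\beta_{D_j}=0$. Evaluating on $z_w\cdot a$ with $a\in\mathsf M_j$ shows that $D_jw$ vanishes in $\mathsf M_j$ for all $w\in E$. So $D_j=0$. We have thus found a space of functionals on $\ker\gamma_1$ of dimension $3(p-1)$.
\end{proof}

As $\gamma_1$ is surjective, Theorem \ref{thm:C} a) follows.

\begin{nolabel}
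Finally let $V=J(\C[y]/(y^2))$, with $y$ primary of weight $1$. This vertex algebra is commutative, quasiconformal and classically free. Bigrade it by degree in $y$ and number of derivatives.

Begin a bigraded semi-free resolution with the generators $y$ and $\xi$, where $d\xi=y^2$. The resulting complex has no homology of positive degree in bidegrees $(a,b)$ with $a\leq2$ or $b=0$. In bidegree $(3,1)$ its homology is spanned by the cycle $2(Ty)\xi-y\,T\xi$. So the resolution can be completed by generators of bidegrees $(a,b)$ with $a\geq3$ and $b\geq1$, exactly one of which has bidegree $(3,1)$. That generator has homological degree $2$, and it spans the component of $\LR(V)$ of bidegree $(3,1)$. By Proposition \ref{prop:comm} it follows that $Z_2(V)\neq0$.

A commutative dg algebra is a direct summand of its Hochschild complex. Hence $Z_2(V)$ embeds in $\ker\gamma_2$. Since $Z_1(V)=0$, the map $\gamma_2$ is surjective, and therefore
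\[
\dim\Hn_2(V)>\dim\Hoch_2(\C[y]/(y^2))=1.
\]
This proves Theorem \ref{thm:C} b), and shows that some condition on $X_V$ is needed in Theorem \ref{thm:B} a).
\end{nolabel}

\end{document}
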